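\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}

\begin{document}

\title{A Short Proof of the Worst-Case Expected-Capacity\\ Loss Theorem for Slow-Fading Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Yoo, Liu, Shamai, and Tian proved that, over fading channels with $K$ states, the gap between the ergodic capacity and the one-block expected capacity has supremum $\log K$ as a difference and $K$ as a ratio. This paper derives both results from one elementary fact: the delay constraint costs at most a factor of $K$ in transmit power, and no smaller factor is valid. The proof consists of a change of variables, taken from the duality between broadcast and multiple-access channels, and the inequality $\log x\le x-1$. No optimal power allocation is computed, and no case analysis is needed.
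\end{abstract}

\section{Introduction}
Let a transmitter and a receiver be connected by the flat-fading channel
\begin{equation}
Y[t]=\sqrt{G[t]}X[t]+Z[t].
\end{equation}
The input $\{X[t]\}$ has average power at most one, and the noise $\{Z[t]\}$ is white, circularly symmetric complex Gaussian, and of unit variance. Time is divided into long coherent blocks. For each block a power gain is drawn independently from a distribution $F_G(\cdot)$ and held fixed. Both terminals know $F_G(\cdot)$, but only the receiver observes the gain.

A code spanning arbitrarily many blocks can attain the \emph{ergodic capacity}
\begin{equation}
C_{erg}(F_G)=\mathbb{E}_G[\log(1+G)].
\end{equation}
Under \emph{slow fading} the code is confined to one block, and the rate that the receiver can reliably decode depends on the gain. The largest possible mean of this rate is the \emph{expected capacity} $C_{exp}(F_G,1)$. Yoo, Liu, Shamai, and Tian \cite{YLST} compared the two capacities through the \emph{additive} and \emph{multiplicative} gaps
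\begin{equation}
A(F_G,1):=C_{erg}(F_G)-C_{exp}(F_G,1),\qquad
M(F_G,1):=\frac{C_{erg}(F_G)}{C_{exp}(F_G,1)},
\end{equation}
the latter being defined unless $G$ is identically zero. Their main result is the following.

\begin{theorem}[Yoo, Liu, Shamai, and Tian]\label{thm:main}
Let $K\ge1$, and let $F_G(\cdot)$ range over the distributions supported on exactly $K$ points of $[0,\infty)$. Then
\begin{equation}
\sup_{F_G}A(F_G,1)=\log K \label{eq:AG}
\end{equation}
and
\begin{equation}
\sup_{F_G}M(F_G,1)=K. \label{eq:MG}
\end{equation}
\end{theorem}

The earlier proofs known to us begin by finding the best allocation of power among the layers of a superposition code. The conference paper \cite{YLS} describes this allocation through the Karush--Kuhn--Tucker conditions. The journal paper \cite{YLST} constructs it from the crossing points of Tse's marginal utility functions \cite{Tse} and evaluates the resulting rate. It then bounds the two gaps by separate case analyses, treats a zero gain by perturbation, and solves the allocation problem for two families of examples.

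The proof given here avoids the optimal allocation. It compares the expected capacity with the ergodic capacity \emph{at reduced power}, in two directions.
\begin{itemize}
\item Every distribution with $K$ states satisfies $C_{exp}(F_G,1)\ge\mathbb{E}_G[\log(1+G/K)]$. This bounds both gaps from above.
\item For $a$ slightly larger than $1/K$, there are distributions with $K$ states, at every scale of the gains, that satisfy $C_{exp}(F_G,1)\le\mathbb{E}_G[\log(1+aG)]$. Large gains then show that $\log K$ is sharp, and small gains show that $K$ is sharp.
\end{itemize}
The only result used without proof is the classical formula \eqref{eq:P1} for the expected capacity, which is also the starting point of \cite{YLST}.

Several ingredients come from earlier work. Our change of variables is the power transformation between Gaussian broadcast and multiple-access channels due to Jindal, Vishwanath, and Goldsmith \cite{JVG}; we verify it in full. An equivalent description of the broadcast capacity region, by the total power needed for given rates, appears in \cite{Tse,TSSD}. Tian, Diggavi, and Shamai \cite[Sec.~III]{TDS}, crediting Tse and a referee, used that description to bring the cumulative rate of every user close to its point-to-point capacity, with a loss linear in the number of users. Finally, the use of geometrically spaced gains, at high signal-to-noise ratio for the additive gap and at low signal-to-noise ratio for the multiplicative gap, follows \cite{YLST}. Our contribution is the pair of comparisons above and the resulting proof of Theorem~\ref{thm:main}.

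Sec.~\ref{sec:Pf} contains the whole proof, and Sec.~\ref{sec:Con} records two by-products.

\emph{Note}: Logarithms are natural, so rates are in nats.

\section{Proof of the Main Results}\label{sec:Pf}
\subsection{Power Allocation via Duality}
Denote the values of $G$ by $g_1>\cdots>g_K\ge0$ and their probabilities by $p_1,\ldots,p_K>0$, and put $F_k:=p_1+\cdots+p_k$. The capacity region of the Gaussian broadcast channel \cite{Cov,Ber} gives the standard formula \cite{SS}
\begin{equation}
C_{exp}(F_G,1)=\max_{0=\beta_0\le\beta_1\le\cdots\le\beta_K\le1}\;
\sum_{k=1}^KF_k\log\left(\frac{1+\beta_kg_k}{1+\beta_{k-1}g_k}\right).
\label{eq:P1}
\end{equation}
Here layer $k$ has power $\beta_k-\beta_{k-1}$ and is decoded when $G\ge g_k$. We first rewrite \eqref{eq:P1} as a maximum over
\begin{equation}
\mathcal{Q}:=\left\{q\in[0,\infty)^K:\;q_1+\cdots+q_K\le1\right\},
\end{equation}
the set of power vectors of the dual multiple-access channel \cite{JVG}.

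\begin{prop}[Dual form of the expected capacity]\label{prop:dual}
\begin{equation}
C_{exp}(F_G,1)=\max_{q\in\mathcal{Q}}\;\sum_{k=1}^Kp_k\log\Bigl(1+\sum_{j=k}^Kq_jg_j\Bigr).
\label{eq:P2}
\end{equation}
\end{prop}

\begin{proof}
Exchanging the order of summation turns the objective of \eqref{eq:P1} into $\sum_kp_k\log\Lambda_k$, where $\Lambda_{K+1}:=1$ and
\begin{equation}
\Lambda_k:=\frac{1+\beta_kg_k}{1+\beta_{k-1}g_k}\,\Lambda_{k+1},\qquad k=K,\ldots,1.
\label{eq:rec1}
\end{equation}
Clearing the denominator shows that \eqref{eq:rec1} is equivalent to
\begin{equation}
\Lambda_k-\Lambda_{k+1}=(\beta_k\Lambda_{k+1}-\beta_{k-1}\Lambda_k)\,g_k.
\label{eq:rec2}
\end{equation}

Given a feasible $\beta$, set
\begin{equation}
q_k:=\beta_k\Lambda_{k+1}-\beta_{k-1}\Lambda_k
=\frac{\beta_k-\beta_{k-1}}{1+\beta_{k-1}g_k}\,\Lambda_{k+1}\ge0.
\end{equation}
The sum of the $q_k$ telescopes to $\beta_K\le1$, so $q\in\mathcal{Q}$. Summing \eqref{eq:rec2} gives
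\begin{equation}
\Lambda_k=1+\sum_{j=k}^Kq_jg_j,\qquad k=1,\ldots,K+1,
\label{eq:Lambda}
\end{equation}
so the objectives of \eqref{eq:P1} and \eqref{eq:P2} agree.

Conversely, given $q\in\mathcal{Q}$, define $\Lambda_k$ by \eqref{eq:Lambda} and set
\begin{equation}
\beta_k:=\frac{q_1+\cdots+q_k}{\Lambda_{k+1}},\qquad k=0,\ldots,K.
\label{eq:beta}
\end{equation}
The numerator is nondecreasing in $k$, the denominator is nonincreasing, $\beta_0=0$, and $\beta_K\le1$. Hence $\beta$ is feasible. Both sides of \eqref{eq:rec2} equal $q_kg_k$, so \eqref{eq:rec1} holds and the two objectives again agree.
\end{proof}

\subsection{Worst-Case Power Loss}
The two comparisons announced in the introduction can now be read from \eqref{eq:P2}.

\begin{prop}[Worst-case power loss, converse part]\label{prop:conv}
Every distribution $F_G(\cdot)$ with $K$ states satisfies
\begin{equation}
C_{exp}(F_G,1)\ge\mathbb{E}_G[\log(1+G/K)].
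\end{equation}
\end{prop}

\begin{proof}
Take $q_1=\cdots=q_K=1/K$ in \eqref{eq:P2}, and keep only the term $j=k$ of each inner sum.
\end{proof}

The discarded terms matter little when the gains are widely separated. To show that the factor $K$ is sharp, we take such gains and choose the probabilities so that an equal split is nearly the best one.

\begin{prop}[Worst-case power loss, forward part]\label{prop:forw}
Fix $0<\epsilon<1$ and put $a:=1/K+\epsilon$. For $s>0$, let $F_G^{(s)}(\cdot)$ be the distribution with
\begin{equation}
g_k=s\epsilon^k,\qquad p_k=c\,\frac{1+ag_k}{g_k},\qquad k=1,\ldots,K,
\end{equation}
where $c>0$ makes the probabilities sum to one. Then
\begin{equation}
C_{exp}(F_G^{(s)},1)\le\sum_{k=1}^Kp_k\log(1+ag_k).
\end{equation}
\end{prop}

\begin{proof}
Let $q\in\mathcal{Q}$, and let $\Lambda_k$ be given by \eqref{eq:Lambda}. Since $g_j\le\epsilon g_k$ for $j>k$ and $\sum_jq_j\le1$,
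\begin{equation}
\Lambda_k\le1+(q_k+\epsilon)g_k=(1+ag_k)+(q_k-1/K)g_k.
\end{equation}
The inequality $\log x\le x-1$ therefore gives
\begin{equation}
\sum_{k=1}^Kp_k\log\frac{\Lambda_k}{1+ag_k}
\le\sum_{k=1}^K\frac{p_kg_k}{1+ag_k}\Bigl(q_k-\frac1K\Bigr)
=c\,\Bigl(\sum_{k=1}^Kq_k-1\Bigr)\le0.
\end{equation}
The claim follows from Proposition~\ref{prop:dual} on maximizing over $q$.
\end{proof}

\subsection{Additive Gap}
Since $1+g\le K(1+g/K)$, Proposition~\ref{prop:conv} gives $A(F_G,1)\le\log K$ for every distribution with $K$ states. In the other direction, Proposition~\ref{prop:forw} gives, for fixed $\epsilon$,
\begin{equation}
A(F_G^{(s)},1)\ge\sum_{k=1}^Kp_k\log\frac{1+g_k}{1+ag_k}
\ge\min_{1\le k\le K}\log\frac{1+g_k}{1+ag_k}.
\end{equation}
As $s\to\infty$, all $K$ gains tend to infinity, and the right-hand side tends to $\log(1/a)$. Letting $\epsilon\to0$, so that $1/a\to K$, proves \eqref{eq:AG}.

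\subsection{Multiplicative Gap}
Since $1+g\le(1+g/K)^K$ for $g\ge0$, Proposition~\ref{prop:conv} gives $C_{erg}(F_G)\le K\,C_{exp}(F_G,1)$. Thus, unless $G$ is identically zero, $C_{exp}(F_G,1)>0$ and $M(F_G,1)\le K$. In the other direction, Proposition~\ref{prop:forw} gives, for fixed $\epsilon$,
\begin{equation}
M(F_G^{(s)},1)\ge\frac{\sum_{k=1}^Kp_k\log(1+g_k)}{\sum_{k=1}^Kp_k\log(1+ag_k)}
\ge\min_{1\le k\le K}\frac{\log(1+g_k)}{\log(1+ag_k)}.
\end{equation}
As $s\to0$, all $K$ gains tend to zero, and the right-hand side tends to $1/a$. Letting $\epsilon\to0$ proves \eqref{eq:MG}, and with it Theorem~\ref{thm:main}. \qed

\section{Concluding Remarks}\label{sec:Con}
The constants $\log K$ and $K$ measure the same loss. In the worst case, a one-block delay constraint amounts to dividing the transmit power by $K$. This subtracts $\log K$ from the rate at high signal-to-noise ratio and divides the rate by $K$ at low signal-to-noise ratio.

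The proof has two by-products. First, by \eqref{eq:beta}, the equal split in Proposition~\ref{prop:conv} corresponds to the superposition code with cumulative powers
\begin{equation}
\beta_k=\frac{k}{K+g_{k+1}+\cdots+g_K},\qquad k=0,\ldots,K.
\end{equation}
This code delivers a rate of at least $\log(1+g_k/K)$ in every state $k$. A single code, designed without knowledge of the probabilities, therefore meets both gap bounds state by state.

Second, the choice $q_k=p_k$ in \eqref{eq:P2}, together with $1+p_kg_k\ge p_k(1+g_k)$, gives
\begin{equation}
A(F_G,1)\le\sum_{k=1}^Kp_k\log\frac1{p_k}.
\end{equation}
This recovers the entropy bound that was obtained in \cite{YLST} on the way to \eqref{eq:AG}.

\end{document}
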